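\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\def\cO{{\mathcal{O}}}
\def\I{{\mathcal{I}}}
\def\M{{\mathcal{M}}}
\def\PP{{\mathbb{P}}}
\def\FB{{\mathrm{FB}}}
\def\Bl{{\mathrm{Bl}}}
\def\Gr{{\mathrm{Gr}}}
\def\ev{{\mathrm{ev}}}
\def\tX{{\widetilde{X}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[F-blowups of simple elliptic singularities]
{F-blowups of simple elliptic singularities via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Hara, Sawada and Yasuda for
F-blowups of simple elliptic singularities. One argument covers all degrees, with or
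without F-purity, and also decides when the F-blowup is normal.
\end{abstract}

\maketitle

\section{Introduction}

To a variety $X$ in characteristic $p>0$, Yasuda \cite{Y} attached a sequence of
birational models $\FB_e(X)$, called F-blowups. The $e$-th one is the smallest
modification of $X$ on which $F^e_*\cO_X$ becomes locally free modulo torsion.
For an F-regular surface singularity the sequence eventually reaches the minimal
resolution \cite{H1}.

Hara, Sawada and Yasuda \cite{HSY} found a different behavior for simple elliptic
singularities. Let $\tX$ be the minimal resolution of such a singularity, $E$ its
exceptional curve and $d=-E^2$. Their structure theorem
\cite[Theorems 4.5, 4.7, 4.13 and Proposition 4.18]{HSY} describes the normalization
of $\FB_e(X)$ for $e\ge1$. If $d=1$, it is the blowup of $\tX$ at the nonzero
$p^e$-torsion points of $E$ when $X$ is F-pure, and at a fat point of length $p^e-1$
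when $X$ is not. If $d$ is not a power of $p$, it is $\tX$, and
$\FB_e(X)\cong\tX$ if in addition $X$ is F-pure and $d\ge3$.

The proof in \cite{HSY} goes case by case. For ordinary $E$, it splits $F^e_*\cO_E$
into torsion line bundles. For supersingular $E$, it identifies $F^e_*\cO_E$ in
Atiyah's classification \cite{At} and builds a normal form for sections by induction
on the rank. It uses results on free summands of $F^e_*\cO_X$ to see that $E$ is not
contracted. To remove the normalization, it shows that a Rees algebra is normal by
means of Mumford's theorem on multiplication of sections \cite{M}.

We replace these steps with two observations. The first is that flatness on $\tX$ can
fail only because of one square matrix, the evaluation map of a bundle on $E$ of rank
and degree $p^e$. This matrix has corank at most one everywhere, so its cokernel is
read off from its determinant, and the isomorphism class of the bundle plays no role.
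The second is that the fibers of the resulting morphism to $\FB_e(X)$ are controlled by
sections of one direct summand of $F^e_*\cO_X$. Counting these sections shows both that
the morphism is finite and that it is an isomorphism unless $p^e=2$ and $d\le2$. The
tools are Riemann--Roch on $E$ and elementary divisors over a discrete valuation ring.

We keep the starting point of \cite[Section 4]{HSY}, namely the decomposition of
$F^e_*\cO_X$ by degrees and the description of its pullback through evaluation maps on
$E$. The summands that are already flat on $\tX$ are handled as in
\cite[Lemma 4.1]{HSY}, with a basis in place of a depth argument, and the points where
the square matrix degenerates appear in \cite[Remark 4.2]{HSY}. We prove all of this
again, so no result of that paper is assumed. Its results on rational singularities are
a separate subject, which we do not discuss.

The closest later work is Hara's sequel \cite{H2}, which completes the structure
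theorem. As we recall it, it finds the normalized F-blowups when $d$ is a power of $p$
and proves $\FB_e(X)\cong\tX$ otherwise. We had only its abstract and opening paragraphs
at hand, so our comparison of proofs is with \cite{HSY}, and we claim no priority for
the statements that go beyond \cite{HSY}. We are not aware, however, of an earlier
determination of normality in all cases.

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic $p>0$. Points are
closed points, fibers are scheme-theoretic, and a modification is a proper birational
morphism of varieties.

\subsection{Blowups at modules}

Let $\M$ be a coherent sheaf of rank $r$ on a variety $X$. For a modification
$g\colon Y\to X$, write $g^\star\M$ for $g^*\M$ modulo torsion, and call $g$ a
\emph{flattening} of $\M$ if $g^\star\M$ is locally free. Let $\Gr(\M)\to X$ be the
Grassmannian of locally free quotients of $\M$ of rank $r$. It is an isomorphism over
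the open set where $\M$ is locally free, and the closure of that open set in $\Gr(\M)$
is the \emph{blowup} $\Bl_\M(X)$. This is the universal flattening \cite{OZ,Vi}: a
flattening $g$ factors through the morphism $Y\to\Bl_\M(X)$ that classifies the quotient
$g^*\M\to g^\star\M$.

If $\M$ is locally isomorphic to $\cO_X^{\oplus r-1}\oplus\I$ for an ideal sheaf $\I$,
then $g$ is a flattening if and only if $\I\cO_Y$ is invertible. In this case
$\Bl_\M(X)$ is the usual blowup of $\I$.

\begin{dfn}[\cite{Y}]
The \emph{$e$-th F-blowup} of $X$ is $\FB_e(X)=\Bl_{F^e_*\cO_X}(X)$, where $F$ is the
absolute Frobenius morphism.
\end{dfn}

\subsection{Fibers of the morphism to the Grassmannian}

We need a form of the classical test of separating points and tangent vectors. Let
$f\colon X'\to X=\Spec R$ be a modification and $N$ a finitely generated $R$-module
such that $f^\star N$ is locally free. Each element of $N$ gives a section of
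$f^\star N$. For $P\in X'$, let
\[
B_P(N)\subset f^{-1}(f(P))
\]
be the common zero scheme, in this fiber, of the elements of $N$ that vanish at $P$.

\begin{lmm}\label{fiber}
Suppose that $N$ is a direct summand of a finitely generated $R$-module $M$. Let
$\sigma\colon Y\to X'$ be the blowup at $f^\star M$, and $\Phi\colon Y\to\Bl_M(X)$ the
morphism given by the flattening $f\sigma$. Then for $y\in Y$, the fiber of $\Phi$
through $y$ is isomorphic to a closed subscheme of $B_{\sigma(y)}(N)$.
\end{lmm}

\begin{proof}
Let $S$ be this fiber and $P=\sigma(y)$. We have closed immersions
\[
Y\subset\Gr(f^\star M)\subset\Gr(f^*M)=X'\times_X\Gr(M),
\]
whose composite is $(\sigma,\Phi)$. So $\sigma$ embeds $S$ in $f^{-1}(f(P))$. The
quotient $M\otimes_R\cO_S\to(f\sigma)^\star M|_S$ is pulled back from the point
$\Phi(y)$. Hence an element of $M$ that vanishes at $y$ vanishes on $S$. Elements of $N$
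give sections of the direct summand $\sigma^*f^\star N$ of $(f\sigma)^\star M$, and we
get $S\subset B_P(N)$.
\end{proof}

\section{F-blowups of simple elliptic singularities}

A normal surface singularity is \emph{simple elliptic} if the exceptional set of its
minimal resolution is a smooth elliptic curve $E$. By Hirokado \cite{Hi}, it is then
formally isomorphic to the vertex $x$ of a cone
\[
X=\Spec R,\qquad R=\bigoplus_{n\ge0}H^0(E,L^n),
\]
where $L$ is a line bundle of degree $d=-E^2>0$. Since F-blowups are compatible with
completion \cite{Y}, we take $X$ to be this cone, as is done in \cite{HSY}. The minimal
resolution is $f\colon\tX=\Spec_E\bigoplus_{n\ge0}L^n\to X$. We identify $E$ with the
zero section, so that $L\cong\cO_\tX(-E)|_E$.

Fix $e\ge1$ and put $q=p^e$. As the group $E(k)$ is divisible, we can choose the origin
$P_0\in E$ with $L\cong\cO_E(dP_0)$. There are $q$ points of order dividing $q$, say
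$P_0,\dots,P_{q-1}$, if $E$ is ordinary, and only $P_0$ if $E$ is supersingular. In
either case exactly one effective divisor of degree $q$ has these points as its
support, namely
\[
T=P_0+\dots+P_{q-1}\qquad\text{or}\qquad T=qP_0,
\]
respectively. We define an effective divisor on $E$ by
\[
Z=\begin{cases}
T-P_0&\text{if $d=1$,}\\
T&\text{if $d>1$ and $d$ divides $q$,}\\
0&\text{if $d$ does not divide $q$,}
\end{cases}
\]
and view it as a finite subscheme of $\tX$, with ideal sheaf $\I_Z$. Our aim is to
compare $\FB_e(X)$ with $\Bl_Z(\tX)$.

\subsection{The pullback to the minimal resolution}

For $n\ge0$, let $V_n=F^e_*L^n$, a vector bundle of rank $q$ on $E$. The projection
formula gives $V_n\otimes L=V_{n+q}$ and
\begin{equation}\label{proj}
h^j(V_n(-D))=h^j(L^n(-qD))
\end{equation}
for every divisor $D$ on $E$. In particular $\deg V_n=\chi(V_n)=dn$. Let
$W_n\subset V_n$ be the image of the evaluation map
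$\ev_n\colon H^0(V_n)\otimes\cO_E\to V_n$.

\begin{lmm}\label{eval}
\leavevmode
\begin{enumerate}
\item If $dn<q$, then $W_n$ is trivial of rank $h^0(L^n)$, and $V_n/W_n$ is locally
free.
\item If $dn>q$, then $W_n=V_n$.
\item If $dn=q$, then $\ev_n$ is injective and $V_n/W_n\cong\cO_T$.
\end{enumerate}
\end{lmm}

\begin{proof}
On the fibers at $P\in E$, the map $\ev_n$ has kernel $H^0(V_n(-P))$, and its cokernel
embeds in $H^1(V_n(-P))$. Since $L^n(-qP)$ has degree $dn-q$, it follows from
\eqref{proj} that $\ev_n$ is injective on every fiber if $dn<q$ and surjective on every
fiber if $dn>q$.

If $dn=q$, then $\ev_n$ is a map between bundles of rank $q$. Its corank at $P$ is
$h^0(\cO_E(qP_0-qP))$, which is $1$ if $P$ is a $q$-torsion point and $0$ otherwise. So
the zero divisor of $\det\ev_n$ has the same support as $T$. Its degree is
$\deg V_n=q$, hence it equals $T$. As the corank is at most one, each stalk of the
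cokernel is cyclic, and its length is the order of the determinant.
\end{proof}

The $R$-module $F^e_*R=\bigoplus_{n\ge0}H^0(V_n)$ is the direct sum of the modules
\[
M_i=\bigoplus_{l\ge0}H^0(V_{i+ql}),\qquad 0\le i\le q-1.
\]
The natural map $f^*F^e_*R\to F^e_*\cO_\tX$ is generically an isomorphism and has
torsion-free target. Thus $f^\star F^e_*R$ is the subsheaf of $F^e_*\cO_\tX$ generated
by the global sections.

To write this subsheaf down, fix $P\in E$. Let $A=\cO_{E,P}$, let $u\in A$ be a
uniformizer and $t$ a generator of $L_P$. The part of $\tX$ over $\Spec A$ is
$\Spec A[t]$, on which $E$ is defined by $t=0$ and
\[
\I_Z=(t,u^m),\qquad m=\mult_PZ.
\]
For a given $i$, let $W\subset V$ be the stalks of $W_i\subset V_i$ at $P$. The stalk
of $V_{i+ql}$ is $t^lV$, and on $\Spec A[t]$ the sheaf $f^\star M_i$ is the
$A[t]$-submodule of $V[t]$ generated by the stalks of the $W_{i+ql}$, $l\ge0$. If
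$(d,i)\ne(1,0)$, then $d(i+q)>q$, and Lemma \ref{eval}(2) gives
\begin{equation}\label{local}
f^\star M_i=W+tV[t].
\end{equation}
If moreover $di\ne q$, then $W$ is a nonzero direct summand of $V$ by Lemma \ref{eval}.
Extend a basis $v_1,\dots,v_a$ of $W$ to a basis $v_1,\dots,v_q$ of $V$. Then
$f^\star M_i$ is free on $\Spec A[t]$ with basis
\begin{equation}\label{basis}
v_1,\dots,v_a,\ tv_{a+1},\dots,tv_q\qquad(1\le a\le q).
\end{equation}

\begin{lmm}\label{pullback}
The sheaf $f^\star F^e_*R$ is locally isomorphic to $\cO_\tX^{\oplus q^2-1}\oplus\I_Z$.
\end{lmm}

\begin{proof}
If $d$ does not divide $q$, then \eqref{basis} applies to every $i$. Otherwise it
applies to all indices but one.

If $d>1$, the remaining index is $i=q/d$. By Lemma \ref{eval}(3) we have
$V/W\cong A/(u^m)$, so $V$ has a basis $v_1,\dots,v_q$ with
$W=\langle v_1,\dots,v_{q-1},u^mv_q\rangle$. Now \eqref{local} reads
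\[
f^\star M_i=\bigoplus_{j<q}A[t]v_j\ \oplus\ (t,u^m)v_q.
\]

If $d=1$, the remaining index is $i=0$. Here $W=Av_1$ is a direct summand of $V$, where
$v_1$ is the section $1\in H^0(V_0)$. Write $tW'$ for the stalk of $W_q$. Since
$W_{2q}=V_{2q}$, we have
\[
f^\star M_0=Av_1+t(Av_1+W')+t^2V[t].
\]
Let $s_0\in H^0(L)$ have divisor $P_0$, and write $s_0=ct$ with $c\in A$. Then
$s_0v_1$ is a nonzero element of $H^0(V_q)$. As $\ev_q$ is injective, $cv_1$ is part of
a basis of $W'$. Hence $Av_1\cap W'=Acv_1$, and $(Av_1+W')/W'\cong A/(c)$. By Lemma
\ref{eval}(3), the module $V/(Av_1+W')$ is therefore cyclic of length
$\mult_P(T-P_0)=m$. Taking elementary divisors in the free module $V/Av_1$, we extend
$v_1$ to a basis of $V$ with $Av_1+W'=\langle v_1,\dots,v_{q-1},u^mv_q\rangle$. Then
\[
f^\star M_0=A[t]v_1\ \oplus\bigoplus_{1<j<q}A[t]\,tv_j\ \oplus\ (t,u^m)\,tv_q.
\qedhere
\]
\end{proof}

\subsection{The structure theorem}

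From now on we put $i=q-1$, except that $i=0$ if $d=q=2$. Then $di\ne q$ and
$(d,i)\ne(1,0)$, so $f^\star M_i$ is locally free, with local bases \eqref{basis}.

\begin{lmm}\label{separate}
For every $P\in E$, the scheme $B=B_P(M_i)$ is finite. Unless $q=2$ and $d\le2$, it is
the reduced point $P$.
\end{lmm}

\begin{proof}
By definition $B$ is supported on $E$. Since $V_{i+q}$ is globally generated, it has a
global section with germ $\sum_jc_jtv_j$ at $P$, where $c_1\in A$ is a unit and
$c_2,\dots,c_q\in(u)$. In the basis \eqref{basis}, this element of $M_i$ has coordinates
\[
(c_1t,\dots,c_at,\ c_{a+1},\dots,c_q).
\]
So it vanishes at $P$, and its first coordinate shows that $B$ is a subscheme of $E$
near $P$. It is thus enough to prove both assertions for $B\cap E$.

Suppose that $di>q$. Then $f^\star M_i|_E=V_i$ by \eqref{local}. For any $Q\in E$,
including $Q=P$, formula \eqref{proj} and $q\ge2$ give
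\[
h^0(V_i(-P-Q))\le\max\{0,\,di-2q+1\}<di-q=h^0(V_i(-P)).
\]
So $B\cap E$ contains no divisor $P+Q$, which means that $B\cap E=P$.

Suppose that $di<q$, that is, $d=1$ or $d=q=2$. In both cases $h^0(L^i)=q-1$ and
$d(i+1)=q$. By Lemma \ref{eval}(1),
\[
G=(V_i/W_i)\otimes L=V_{i+q}/(W_i\otimes L)
\]
is a line bundle of degree $q$, and $f^\star M_i|_E=W_i\oplus G$ by \eqref{local}. As
$W_i$ is trivial, $H^1(W_i\otimes L)=0$, so every section of $G$ comes from
$H^0(V_{i+q})\subset M_i$. Hence $B\cap E$ lies in the common zero scheme of the sections
of $G$ vanishing at $P$. This scheme is finite because $\deg G\ge2$. It equals $P$ when
$q\ge3$, because $G$ is then very ample.
\end{proof}

\begin{thm}\label{main}
Let $(X,x)$ be a simple elliptic singularity and let $e\ge1$. Then $\Bl_Z(\tX)$ is the
normalization of $\FB_e(X)$. Unless $p^e=2$ and $d\le2$, we have
$\FB_e(X)\cong\Bl_Z(\tX)$ over $X$.
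\end{thm}

\begin{proof}
The surface $Y=\Bl_Z(\tX)$ is normal. Indeed, the blowup of $(t,u^m)$ has a smooth chart
$t=u^mw$ and a chart $tw=u^m$, whose only possible singularity is of type $A_{m-1}$.

By Lemma \ref{pullback}, $Y$ is the blowup of $\tX$ at $f^\star F^e_*R$. This gives a
proper birational morphism $\Phi\colon Y\to\FB_e(X)$, which is an isomorphism over the
smooth locus $X\setminus\{x\}$. Its fibers are finite by Lemmas \ref{fiber} and
\ref{separate}, so $\Phi$ is finite and is the normalization. Unless $q=2$ and $d\le2$,
the same lemmas show that each fiber is one reduced point. Then the inclusion
$\cO_{\FB_e(X)}\subset\Phi_*\cO_Y$ is an equality by Nakayama's lemma.
\end{proof}

\subsection{The F-pure and non-F-pure cases}

The section ring $R$ is F-pure if and only if $E$ is F-split \cite{S}, that is, if and
only if $E$ is ordinary. So the statements of \cite{HSY} follow by writing out $Z$. We
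count $1$ as a power of $p$.

\begin{crl}[cf.\ \cite{HSY,H2}]\label{cases}
Let $(X,x)$ be a simple elliptic singularity and let $e\ge1$.
\begin{enumerate}
\item If $E^2=-1$ and $X$ is F-pure, the normalization of $\FB_e(X)$ is the blowup of
$\tX$ at the $p^e-1$ nonzero $p^e$-torsion points of $(E,P_0)$.
\item If $E^2=-1$ and $X$ is not F-pure, the normalization of $\FB_e(X)$ is the blowup
of $\tX$ at the ideal $(t,u^{p^e-1})$ supported at $P_0$.
\item If $-E^2$ is not a power of $p$, then $\FB_e(X)\cong\tX$.
\item If $-E^2$ is a power of $p$, then $\tX$ does not dominate $\FB_e(X)$ when
$p^e\ge-E^2$, and the sequence of F-blowups does not stabilize.
\end{enumerate}
\end{crl}

\begin{proof}
The first three assertions are Theorem \ref{main} with $Z=P_1+\dots+P_{q-1}$,
$Z=(q-1)P_0$ and $Z=0$. The exception $q=2$, $d\le2$ does not arise in the third.

In the last case $\deg Z\ge q-1>0$ whenever $q\ge d$. Then $\tX$ is not a flattening of
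$F^e_*R$ by Lemma \ref{pullback}, so it does not dominate $\FB_e(X)$. The normalization
of $\FB_e(X)$ has $\deg Z+1$ exceptional curves if $E$ is ordinary, and a point of type
$A_{\deg Z-1}$ if $E$ is supersingular. As $\deg Z$ tends to infinity with $e$, the
sequence does not stabilize.
\end{proof}

\begin{rem}
Assertions (1) and (4) contain \cite[Theorem 4.5]{HSY}, and (2) is
\cite[Theorem 4.13]{HSY}. Assertion (3) contains both parts of
\cite[Theorem 4.7]{HSY}, as well as \cite[Proposition 4.18]{HSY}.
\end{rem}

\subsection{The non-normal F-blowups}

We close by showing that the exception in Theorem \ref{main} is needed for every $E$.
Two instances were found with Macaulay2 in \cite[Examples 4.6 and 4.10]{HSY}.

\begin{prp}
If $p=2$ and $d\le2$, then $\FB_1(X)$ is not normal.
\end{prp}

\begin{proof}
For $P\in E\setminus Z$, the point $\Phi(P)$ is determined by the graded submodule of
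elements of $F_*R=M_i\oplus M_{1-i}$ that vanish at $P$. By the proof of Lemma
\ref{pullback}, the restriction of $f^\star M_{1-i}$ to $E\setminus Z$ is $V_1$ if
$d=2$, and $W_0\oplus V_2/(W_0\otimes L)$ if $d=1$. Evaluation identifies it with the
trivial bundle with fiber $H^0(V_1)$ or $H^0(V_0)\oplus H^0(V_2)/ks_0v_1$, respectively,
and elements of higher degree restrict to zero. So the elements of $M_{1-i}$ vanishing
at $P$ do not depend on $P$. Since $f^\star M_i|_E=W_i\oplus G$ with
$W_i=H^0(V_i)\otimes\cO_E$, the elements of $M_i$ vanishing at $P$ depend only on the
image of $P$ under the double cover $E\to\PP^1$ defined by $G$. This cover is separable,
as $E$ has genus one. Hence the normalization map $\Phi$ is not injective.
\end{proof}

\end{document}
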